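# Gluing along smooth maps and closed immersions from Cartesian squares alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Terenzi constructs morphisms and monoidal structures of fibered categories from their restrictions to smooth maps and closed immersions. He requires one compatibility for Cartesian squares and another for triangles. We show that the Cartesian compatibility alone produces a canonical global structure, which agrees with the given one on closed immersions and differs from it on smooth maps by an explicit twist. This removes inverse images under closed immersions from his axioms for cores. We prove the result with values in any ∞-category, and identify the obstruction to gluing without a twist as a map out of a K-theory space.

## 1. Introduction

Let $S$ be a small category with two subcategories containing all isomorphisms. Their arrows are called *smooth* and *closed*. Throughout we assume exactly [Te, Hypothesis 2.1]:

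- **(H1)** Pullbacks of smooth maps along arbitrary maps exist and are smooth.
- **(H2)** Closed maps are stable under pullback along smooth maps. If $gz$ is closed, then $z$ is closed.
- **(H3)** Every map factors as $pt$, with $t$ closed and $p$ smooth.

The main example is the category of quasi-projective schemes over a field. We shall consider Cartesian squares with $p$ smooth:

$$\begin{array}{ccc} P'&\xrightarrow{\ z'\ }&P\\ {\scriptstyle p'}\downarrow\ &&\ \downarrow{\scriptstyle p}\\ Z&\xrightarrow{\ z\ }&X.\end{array}\tag{1}$$

### 1.1. Known results

Let $H_1,H_2$ be $S$-fibered categories, that is, normalised pseudofunctors on $S^{op}$. Let $R_X:H_1(X)\to H_2(X)$ be functors. An *$S$-structure* on $R$ is a family of isomorphisms $\theta_f:f^*R_X\cong R_Tf^*$, for $f:T\to X$, compatible with composition.

Terenzi [Te, Proposition 2.6, Lemma 2.9] proves that structures $\theta^{sm},\theta^{cl}$ over the two subcategories extend to an $S$-structure if and only if two conditions hold:

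- **(C)** For every square (1) with $z$ closed, the two paths give the same transition isomorphism.
- **(T)** If $q=ph$ with $p,q$ smooth and $h$ closed, then $\theta^{sm}_q$ is the composite of $\theta^{sm}_p$ and $\theta^{cl}_h$.

He proves analogues for external tensor products [Te, §4]. With perverse sheaves in mind, he also gives versions, called *cores*, that use direct images $z_*$ [Te, Theorems 3.10, 5.3, 5.7]. There (C) becomes a condition (C′) involving only $p^*$ and $z_*$. Condition (T) remains, and it still involves $h^*$.

The closest other results are the following.

- Liu and Zheng [LZ1] glue functors to ∞-categories from Cartesian squares. They need closure under diagonals, which fails for smooth maps.
- Fisher [Fi] treats a class of "smooth" maps without that assumption. He classifies pairs consisting of a functor on smooth maps and a functor on **all** maps, compatible on Cartesian squares. The answer is in terms of partial K-theory of smooth maps with a section. Related K-theory appears in [DK]. His input includes a functor on all of $S$, which is what we want to construct.
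- For stable homotopy 2-functors, Ayoub [Ay, §§1.5–1.6] constructs $f^!$ by twisting smooth pullbacks with Thom equivalences before gluing. This is the prototype of our twist.
- Déglise, Feld and Jin [DFJ] coherently glue Gysin maps for closed immersions and smooth maps between smooth schemes.

### 1.2. New results

Let $E$ be the class $cl$ of closed maps or the class $all$ of all maps. Let $Q^E_{m,n}$ be the set of grids $[m]\times[n]\to S$ whose arrows in the first (vertical) direction are smooth, whose horizontal arrows lie in $E$, and whose rectangles are Cartesian. Let $\delta Q^E$ be the diagonal simplicial set.

An *$E$-datum* in an ∞-category $D$ is a map $G:\delta Q^E\to D$. It has a vertical part $G^v$, a functor on smooth maps, and a horizontal part $G^h$, a functor on $E$. If $D$ is an ordinary category, an $E$-datum is just a pair of such functors that agree on objects and satisfy
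$$G^v(p)G^h(z')=G^h(z)G^v(p')$$
for all squares (1) with $z\in E$.

A *pointed smooth object* over $X$ is a smooth map $p:V\to X$ with a section $s$. By (H2), $s$ is closed. The *Thom endomorphism* of $V$ is
$$\tau(V)=G^v(p)\,G^h(s):G(X)\to G(X).$$
Call $G$ *invertible* if all $\tau(V)$ are invertible. This will be automatic in Terenzi's setting. Let $\mathrm{Ex}^E(D)\subset\mathrm{Fun}(\delta Q^E,D)$ be the full subcategory of invertible data.

**Theorem A.** *For every ∞-category $D$, the restriction $\mathrm{Ex}^{all}(D)\to\mathrm{Ex}^{cl}(D)$ is an equivalence.*

*In particular, an invertible $cl$-datum $G$ determines a canonical functor $G^\natural:S\to D$ extending $G^h$, namely the horizontal part of its extension. If $f:T\to X$ factors as a closed map $t:T\to P$ followed by a smooth map $p:P\to X$, then*
$$G^\natural(f)\simeq G^v(p)\,G^h(t)\,\tau(P\times_XT)^{-1},\tag{2}$$
*where $P\times_XT\to T$ is pointed by $(t,\mathrm{id})$.*

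We call $G^\natural$ the *normalisation* of $G$.

Let $K(X)$ be the Waldhausen K-theory space of the opposite of the category of pointed smooth objects over $X$, with the smooth maps as cofibrations and isomorphisms as weak equivalences. For $F:S\to D$, put $\mathrm{Aut}_F(X)=\mathrm{Aut}(F|_{S_{/X}})$.

**Theorem B.** *Invertible $cl$-data $G$ in $D$ are equivalent to pairs $(F,J)$, where $F=G^\natural$ is a functor $S\to D$ and $J:K\to\mathrm{Aut}_F$ is a map of presheaves of $E_1$-groups. The space of functors on $S$ restricting to $G$ is the space of nullhomotopies of $J$.*

Specialising Theorem A to ordinary categories strengthens the main theorems of [Te].

**Theorem C.**

1. *Suppose $(\theta^{sm},\theta^{cl})$ satisfies (C). There is exactly one $S$-structure $\theta$ extending $\theta^{cl}$ such that $(\theta^{sm},\theta)$ satisfies (C) on all squares (1), with $z$ arbitrary.*

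   *For smooth $p:P\to X$, the isomorphisms $\theta_p$ and $\theta_p^{sm}$ differ by an automorphism of $R_P$. They agree if the diagonal of $p$ is smooth, for instance if $p$ is étale. They agree for all $p$ if and only if (T) holds, and it suffices to check (T) when $q$ is an identity.*

2. *Assume [Te, Hypothesis 3.1]. Let $H_1,H_2$ be localic and the $R_X$ triangulated. Suppose we are given:*
   - *a structure $\theta^{sm}$ whose mates $u_\#R\to Ru_\#$ are invertible for open immersions $u$;*
   - *isomorphisms $\bar\theta_z:Rz_*\cong z_*R$ for closed $z$, compatible with composition.*

   *Then (C′) alone yields a canonical $S$-structure that induces $\bar\theta$ and agrees with $\theta^{sm}$ on open immersions. It commutes with all $p_\#$ if and only if $\theta^{sm}$ does.*

3. *Suppose $S$ has binary products and closed maps are stable under products. Then parts 1 and 2 also hold for external tensor structures. Associativity constraints, commutativity constraints and tensor structures on morphisms that are compatible with the smooth and closed data remain compatible with the normalised structures.*

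The assumption on products in part 3 is already needed to define an external tensor structure over the closed maps. Section 6 gives ∞-categorical monoidal and direct-image versions. Section 7 shows that neither the twist nor invertibility can be omitted.

Theorem A is the main new result. Theorem B combines it with the group-completed form of Fisher's theorem. We include a short proof of that ingredient but claim no novelty for it.

### 1.3. Standard facts

Let $L$ be the colimit-preserving functor from simplicial spaces to $\mathrm{Cat}_\infty$ with $L\Delta^n=[n]$. We use the following facts.

- **(F1)** $L$ preserves finite products. On simplicial sets it is fibrant replacement for the Joyal model structure [JT, Re].
- **(F2)** If $Z$ is a Segal space, then $Z_0\to LZ$ is essentially surjective, and the mapping spaces of $LZ$ are the fibres of $Z_1\to Z_0\times Z_0$ [Re, §14].
- **(F3)** The Grothendieck construction $\Phi\mapsto\int\Phi$, from presheaves of spaces on $S$ to $\mathrm{Cat}_\infty$, preserves colimits. It sends the presheaf represented by $X$ to $S_{/X}$ [GHN, §7].

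## 2. Two simplicial lemmas

Give $\mathrm{Ar}[n]=\{(i,j):0\le i\le j\le n\}$ the product order. An *$E$-staircase* is a functor $A:\mathrm{Ar}[n]\to S$ such that:

- the arrows $A_{ij}\to A_{i'j}$ are smooth;
- the arrows $A_{ij}\to A_{ij'}$ lie in $E$;
- the rectangles indexed by $i\le i'\le j\le j'$ are Cartesian.

Staircases form a simplicial set $C^E$. Taking the diagonal $X_i=A_{ii}$ gives a map $\pi:C^E\to NS$. By pasting of pullbacks, the third condition is equivalent to
$$A_{ij}\xrightarrow{\ \sim\ }A_{ij'}\times_{X_{j'}}X_j\qquad(i\le j\le j').\tag{3}$$

The first lemma is a standard device going back to [LZ1].

**Lemma 1.** *The restriction $r:\delta Q^E\to C^E$ is a categorical equivalence.*

*Proof.* Let $\square^n\subset N\mathrm{Ar}[n]$ consist of the chains $(i_0,j_0)\le\dots\le(i_d,j_d)$ with $i_d\le j_0$. We first show that this inclusion is inner anodyne.

Take a nondegenerate chain outside $\square^n$ and put $k=i_d$. Let $a=(i,j)$ be its last vertex with $j<k$, and put $a^+=(i,k)$. Call the chain *full* if it contains $a^+$. In that case $a^+$ is an inner vertex. Deleting $a^+$ is a bijection from the full chains to the non-full ones.

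Order the full chains by $k$, then by dimension, then by the number of vertices with $j<k$. Consider the faces of a full chain.

- Deleting a vertex other than $a,a^+$ either lowers $k$ or gives a full chain of smaller dimension.
- Deleting $a$ gives a chain in $\square^n$, a full chain of smaller dimension, or the partner of a full chain of the same dimension with fewer vertices satisfying $j<k$.

So, in this order, each full chain is attached together with its partner along an inner horn.

Now let $A\in C_n^E$. Send a chain $(i_a,j_a)_a$ to the array $(A_{i_aj_b})$. Allowing all pairs $(a,b)$ defines a map $\alpha_A:\square^n\to\delta Q^E$. Allowing only $a\le b$ defines a map $\beta_A:N\mathrm{Ar}[n]\to C^E$. Both are natural in the simplex $A$. Since $LC^E$ is the colimit of $[n]$ over the simplices of $C^E$, the composites
$$[n]\xrightarrow{\mathrm{diag}}\mathrm{Ar}[n]\xleftarrow{\ \sim\ }L\square^n\xrightarrow{\alpha_A}L\delta Q^E$$
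define a functor $\rho:LC^E\to L\delta Q^E$.

The map $\beta_A$ extends $r\alpha_A$ and restricts to $A$ on the diagonal. Hence $r\rho\simeq\mathrm{id}$.

For a grid $B\in\delta Q_n^E$, the formula $(B_{i_aj_b})_{a,b}$ defines a map $N\mathrm{Ar}[n]\to\delta Q^E$, naturally in $B$. It extends $\alpha_{rB}$ and restricts to $B$ on the diagonal. Hence $\rho r\simeq\mathrm{id}$. ∎

An edge of $C^E$ is a diagram $T\xrightarrow{t}P\xrightarrow{p}X$. It is the composite of the horizontal edge $t$ and the vertical edge $p$. Indeed, take the 2-simplex with $A_{00}=T$, $A_{22}=X$ and all other entries equal to $P$.

Let $W$ be the set of edges lying over identities of $S$. These edges are exactly the pointed smooth objects. Therefore
$$\mathrm{Ex}^E(D)\simeq\mathrm{Fun}(\widehat S^E,D),\qquad\text{where }\widehat S^E=LC^E[W^{-1}].\tag{4}$$

To compute this localisation we use a relative form of Rezk's classification diagram; compare [Hi, MG].

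Let $C\to NS$ be any map of simplicial sets, and let $W$ be the set of edges over identities. For $\sigma\in N_nS$, let $\Gamma(\sigma,C)$ be the simplicial set whose $m$-simplices are the maps $\Delta^n\times\Delta^m\to C$ over $\sigma\circ\mathrm{pr}_1$. Define a simplicial space by
$$Z(C)_n=\coprod_{\sigma\in N_nS}|\Gamma(\sigma,C)|.$$

**Lemma 2.** *There is a natural equivalence $LC[W^{-1}]\simeq LZ(C)$.*

*Proof.* For every bisimplicial space $Y$, the square
$$\begin{array}{ccc}LY_{0,\bullet}&\to&L\delta Y\\ \downarrow&&\downarrow\\ |Y_{0,\bullet}|&\to&L\big(n\mapsto|Y_{n,\bullet}|\big)\end{array}$$
is a pushout in $\mathrm{Cat}_\infty$. Indeed, all four corners preserve colimits in $Y$. For representable $Y$, the claim says that the projection $[n]\times[m]\to[n]$ is the localisation at the arrows in the second direction, which is true.

Take $Y_{n,m}=\coprod_\sigma\Gamma(\sigma,C)_m$. Then $LZ(C)$ is obtained from $L\delta Y$ by inverting the edges coming from $Y_{0,1}=W$.

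Define $\iota:C\to\delta Y$ by precomposition with $\mathrm{pr}_1:\Delta^n\times\Delta^n\to\Delta^n$. Define $\kappa:\delta Y\to C$ by restriction to the diagonal. Then $\kappa\iota=\mathrm{id}$, and $\kappa$ carries the edges coming from $Y_{0,1}$ onto $W$. It remains to show that $\iota\kappa$ is naturally equivalent to the identity.

Put $\phi_1(a,b)=\max(a,b)$, and let $\phi_0(a,b)$ be either $a$ or $b$. Given $y\in Y_{n,n}$ and $e:[n]\to[1]$, precompose $y$ with the monotone map
$$(a,b)\longmapsto\big(a,\phi_{e(b)}(a,b)\big).$$
This map preserves the first coordinate, and the construction commutes with simplicial operators.

We obtain two homotopies $\delta Y\times\Delta^1\to\delta Y$ with a common target. One starts at $\iota\kappa$ and the other at the identity. Their components at vertices are degenerate edges, so both become natural equivalences after applying $L$. ∎

## 3. Proof of Theorem A

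The idea is that staircases have a unital product for which $C^{cl}$ is an ideal in $C^{all}$, and that (H3) connects the unit to this ideal.

Choose a fibre product for each cospan with a smooth leg. When one leg is an identity, choose the evident pullback, so that $P\times_XX=P$ and $X\times_XT=T$. The constructions below are made entry by entry with these choices. They therefore commute strictly with simplicial operators.

**Step 1: recognising $C^{cl}$.** A staircase $A\in C^{all}$ lies in $C^{cl}$ as soon as all the maps $X_i\to A_{ij}$ are closed. Indeed, $A_{ij}\to A_{ij'}$ is the pullback of $X_j\to A_{jj'}$ along the smooth map $A_{ij'}\to A_{jj'}$, so (H2) applies.

**Step 2: the product.** For $A,B\in C^{all}_n$ with the same diagonal $\sigma=(X_0\to\dots\to X_n)$, put
$$(A\otimes B)_{ij}=A_{ij}\times_{X_j}B_{ij}.$$
Its vertical arrows are smooth by (H1), it satisfies (3), and its diagonal is $\sigma$. This defines a map
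$$\otimes:C^{all}\times_{NS}C^{all}\to C^{all}.$$
The staircase $(1_\sigma)_{ij}=X_j$ is a strict unit.

If $A\in C^{cl}$, then the composite $X_i\to(A\otimes B)_{ij}\to A_{ij}$ is closed. By (H2), so is its first arrow. By Step 1 and symmetry,
$$A\otimes B\in C^{cl}\quad\text{whenever }A\in C^{cl}\text{ or }B\in C^{cl}.\tag{5}$$

**Step 3: a path from the ideal to the unit.** Fix $\sigma$. Put $M_n=X_n$. By descending induction, use (H3) to factor $X_i\to X_{i+1}\to M_{i+1}$ as a closed map $X_i\to M_i$ followed by a smooth map $M_i\to M_{i+1}$.

Define two diagrams on the poset $[n]\times[1]$ by
$$X_{(i,e)}=X_i,\qquad U_{(i,0)}=M_i,\qquad U_{(i,1)}=X_n.$$
All arrows of $U$ are smooth, and there is an evident natural transformation $X\to U$. The formula
$$\gamma_{uv}=U_u\times_{U_v}X_v\qquad(u\le v)$$
assigns a staircase to every chain in $[n]\times[1]$. It therefore defines a map $\Delta^n\times\Delta^1\to C^{all}$ over $\sigma$, that is, an edge $\gamma$ of $\Gamma(\sigma,C^{all})$.

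The target of $\gamma$ is $1_\sigma$. Its source is the staircase $M$ with entries $M_{ij}=M_i\times_{M_j}X_j$. The composite $X_i\to M_{ij}\to M_i$ is closed, so $M\in C^{cl}$ by (H2) and Step 1.

**Step 4: comparison.** We claim that the inclusion
$$\Gamma(\sigma,C^{cl})\hookrightarrow\Gamma(\sigma,C^{all})$$
is a homotopy equivalence.

The product $\otimes$ induces a product on $\Gamma(\sigma,C^{all})$. By (5), the map $M\otimes-$ sends $\Gamma(\sigma,C^{all})$ into $\Gamma(\sigma,C^{cl})$. The map
$$\gamma\otimes-:\Delta^1\times\Gamma(\sigma,C^{all})\to\Gamma(\sigma,C^{all})$$
is a homotopy from $M\otimes-$ to the identity. By (5) again, this homotopy preserves $\Gamma(\sigma,C^{cl})$. This proves the claim.

Thus $Z(C^{cl})\to Z(C^{all})$ is a levelwise equivalence. By Lemma 2,
$$\widehat S^{cl}\xrightarrow{\ \sim\ }\widehat S^{all}.\tag{6}$$
By (4), this is the first assertion of Theorem A.

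**Step 5: the formula.** This is Verdier's diagonal trick. Let $V=P\times_XT$, with projections $f':V\to P$ and $p':V\to T$ and section $s=(t,\mathrm{id})$. The extended datum gives
$$G^v(p)\,G^\natural(f')\simeq G^\natural(f)\,G^v(p').$$
Precompose with $G^\natural(s)\simeq G^h(s)$. Since $f's=t$, we obtain
$$G^v(p)\,G^h(t)\simeq G^\natural(f)\,\tau(V).\tag{7}$$
This is (2). ∎

## 4. Proof of Theorem B

Write $C=C^{all}$, and let $C_X$ be its fibre over $X$. A simplex of $C_X$ is an array of pointed smooth objects over $X$ with fibre sequences $A_{ij}\to A_{ik}\to A_{jk}$ whose second maps are smooth. Up to reversing the order of vertices, this is Waldhausen's $s_\bullet$-construction. Hence $|C_X|\simeq BK(X)$ [Wa, §1.4].

**Lemma 3** (cf. [Fi]). *The functor $\pi:\widehat S^{all}\to S$ is a right fibration. Its fibres are the spaces $|C_X|$, and transport is given by base change.*

*Proof.* Let $A$ be a staircase with diagonal $X'_\bullet$, and let $X_\bullet\to X'_\bullet$ be a natural transformation. Then $(A_{ij}\times_{X'_j}X_j)$ is a staircase with diagonal $X_\bullet$. Call it the base change of $A$.

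Fix $\sigma=(X_0\to\dots\to X_n)$. Evaluation at the last vertex gives a map
$$\mathrm{ev}_n:\Gamma(\sigma,C)\to C_{X_n}.$$
It has a section $b$: extend constantly along $\Delta^n$, then base change along the maps $X_i\to X_n$.

Define $c:[n]\times[1]\to[n]$ by $c(i,0)=i$ and $c(i,1)=n$. Precompose with $c$, then base change along the maps $X_i\to X_{c(i,e)}$. This gives a homotopy from the identity of $\Gamma(\sigma,C)$ to $b\circ\mathrm{ev}_n$. Hence $\mathrm{ev}_n$ is a homotopy equivalence.

For $Z=Z(C)$, the last-vertex maps $Z_n\to N_nS\times_{N_0S}Z_0$ are therefore equivalences. It follows that $Z$ is a Segal space. By (F2), for $x\in|C_X|$ and $y\in|C_Y|$,
$$\mathrm{Map}_{LZ}(x,y)\simeq\coprod_{f:X\to Y}\mathrm{Path}_{|C_X|}(x,f^*y).$$

Over a fixed $\sigma\in N_2S$, the space of 2-simplices and the space of $\Lambda^2_2$-horns are both equivalent to $|C_{X_2}|$ via the last vertex. So every arrow of $LZ$ is Cartesian over $S$. The displayed formula provides lifts of arrows and identifies the fibres and the transport. Lemma 2 completes the proof. ∎

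The horizontal functor $S\to\widehat S^{all}$ is $\sigma\mapsto1_\sigma$, and it is a section of $\pi$. Thus $\pi$ is classified by a presheaf $BK$ of pointed connected spaces. Its loop object is the presheaf of groups $K$. By (6),
$$\widehat S^{cl}\simeq\textstyle\int BK.$$

Let $\Psi(X)=\mathrm{Map}(S_{/X},D)$. By (F3), we have $\mathrm{Map}(\int\Phi,D)\simeq\mathrm{Map}(\Phi,\Psi)$, naturally in $\Phi$. So invertible $cl$-data are maps $BK\to\Psi$, and normalisation is restriction to the base point.

The fibre of normalisation over $F$ is therefore the space of pointed maps $BK\to(\Psi,F)$. By looping, this is the space of group maps $J:K\to\mathrm{Aut}_F$.

Finally, the $cl$-datum obtained by restricting a functor $F$ is $F\pi$. It corresponds to the constant map $BK\to\Psi$, hence to the pair $(F,\text{trivial map})$. So the fibre of restriction over $G=(F,J)$ is the space of paths from the trivial map to $J$. ∎

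## 5. Proof of Theorem C

For an ordinary category $D$, Theorem A gives a strictly unique strict extension. For existence, transport an extension along the objectwise isomorphisms that identify its restriction with $G$. For uniqueness, full faithfulness gives an isomorphism between any two extensions whose components are identities.

### Part 1

Define a category $D_R$ with the same objects as $S$. An arrow $T\to X$ is a pair $(f,\vartheta)$, where $f:T\to X$ and $\vartheta:f^*R_X\cong R_Tf^*$. Composition is pasting. The $S$-structures on $R$ are exactly the sections of $D_R\to S$.

A pair $(\theta^{sm},\theta^{cl})$ satisfying (C) is a $cl$-datum $G$ in $D_R$. An arrow of $D_R$ over $\mathrm{id}_X$ is an automorphism of $R_X$, so $G$ is invertible. By (2), $G^\natural$ is a section of $D_R\to S$. Theorem A therefore gives the existence and uniqueness of $\theta$.

For smooth $p:P\to X$, let $T_p$ be $P\times_XP\to P$, pointed by the diagonal $\Delta$. Formula (7) with $t=\mathrm{id}$ reads
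$$\theta^{sm}_p=(\tau(T_p)\,p^*)\circ\theta_p.\tag{8}$$

Suppose $\Delta$ is smooth. It is also a closed monomorphism, so (C) applies to the square with $p=z=\Delta$ and $p'=z'=\mathrm{id}$. This gives $G^h(\Delta)=G^v(\Delta)$. Hence $\tau(T_p)=G^v(\mathrm{pr}\circ\Delta)=\mathrm{id}$.

Condition (T) for $q=\mathrm{id}$ says that all $\tau(V)$ are identities. By (8), this implies that $\theta$ extends $\theta^{sm}$. That in turn implies (T) for all triangles, because $\theta$ is compatible with composition.

### Part 2

We use the following properties of localic fibered categories [Te, Definition 3.4, Lemma 3.6].

- $H(\emptyset)=0$.
- Smooth pullbacks have left adjoints $p_\#$ satisfying base change.
- For closed $z$, the right adjoint $z_*$ is fully faithful.
- If $u$ is the open complement of $z$, then $z^*u_\#=0$, and there is a distinguished triangle $u_\#u^*\to\mathrm{id}\to z_*z^*\to$.

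As in [Te, Lemma 3.7], define $\theta^{cl}_z$ as the mate
$$z^*R\to z^*Rz_*z^*\xrightarrow{\ \bar\theta_z\ }z^*z_*Rz^*\to Rz^*.$$
The last arrow is invertible because $z_*$ is fully faithful. The first has fibre $z^*Ru_\#u^*\cong z^*u_\#Ru^*=0$. So $\theta_z^{cl}$ is invertible. Mates respect pasting [KS], so $\theta^{cl}$ is compatible with composition.

Condition (C′) says that, for each square (1) with $z$ closed, the following two composites agree:
$$p^*Rz_*\to p^*z_*R\to z'_*p'^*R\to z'_*Rp'^*,$$
$$p^*Rz_*\to Rp^*z_*\to Rz'_*p'^*\to z'_*Rp'^*.$$
Take mates under $z^*\dashv z_*$ and $z'^*\dashv z'_*$. The results are the two maps $z'^*p^*R\to Rp'^*z^*$ compared in (C). So (C) holds and part 1 applies.

The resulting $\theta$ extends $\theta^{cl}$, so it induces $\bar\theta$. Open immersions are monomorphisms, so their diagonals are isomorphisms and $\theta_u=\theta_u^{sm}$.

By (8), the two mates $p_\#R_P\to R_Xp_\#$ formed from $\theta_p$ and from $\theta_p^{sm}$ differ by the automorphism $p_\#\tau(T_p)$. One is invertible if and only if the other is.

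### Part 3

The categories $S^n$, with componentwise classes, satisfy (H1)–(H3). After inverting the monoidality isomorphisms, an external tensor structure on $H$ is an $S^2$-structure on the family
$$\boxtimes:H(X)\times H(Y)\to H(X\times Y).$$
So part 1 applies directly.

For the analogue of part 2, $\boxtimes$ is triangulated in each variable, and the hypothesis on mates is the projection formula for open immersions in each variable. Only the invertibility of the closed mates needs a further argument. By composition and symmetry it suffices to treat $(z,\mathrm{id}_Y)$. The fibre that must vanish is then
$$(z\times1)^*(u_\#u^*A\boxtimes B)\cong(z\times1)^*(u\times1)_\#(u^*A\boxtimes B).$$
By base change this functor factors through $H(\emptyset\times Y)$. Applying [Te, Hypothesis 3.1(ii)] to an identity map shows that every object mapping to $\emptyset$ is initial. Hence $H(\emptyset\times Y)=0$.

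It remains to treat the constraints. By part 1, the normalisation is characterised by two properties: it extends the closed structure, and it satisfies (C) against the smooth structure on all squares (1). Each of the following operations preserves both properties, and therefore commutes with normalisation:

- composing families of functors, or taking their products;
- restricting along projections, permutations and product functors between powers of $S$;
- transporting along a family of isomorphisms $R_X\cong R'_X$.

Also, normalising the restriction of an $S$-structure returns that structure.

The axioms of [Te] that involve general arrows of $S$ are ($a$ETS-2), ($c$ETS-2) and (mor-ETS). Each says that a family of isomorphisms transports one structure built by these operations to another. For example, ($a$ETS-2) says that the associator transports the $S^3$-structure on $(-\boxtimes-)\boxtimes-$ to the one on $-\boxtimes(-\boxtimes-)$. If such an axiom holds for the smooth and the closed data, it therefore holds for their normalisations.

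The remaining axioms involve transition isomorphisms at most along isomorphisms of $S$. Normalisation does not change these. ∎

## 6. Coherent monoidal structures and coherent cores

**Corollary 4.** *Suppose $S$ has finite products and closed maps are stable under products. Then products make $L\delta Q^E$ symmetric monoidal.*

*Let $D$ be a symmetric monoidal ∞-category, and let $G:(L\delta Q^{cl})^{op}\to D$ be a lax symmetric monoidal functor with invertible Thom endomorphisms. Then $G$ extends uniquely, as a lax symmetric monoidal functor, to $(L\delta Q^{all})^{op}$. In particular, $G^\natural:S^{op}\to D$ is lax symmetric monoidal.*

*Proof.* The constructions $S\mapsto L\delta Q^E(S)$ and $S\mapsto\widehat S^E$ are functorial for functors that preserve smooth maps, closed maps and the squares (1). They preserve finite products, since $L$ and localisation do.

They also preserve equivalences. Indeed, let $I$ be the contractible groupoid on two objects. A natural isomorphism is a functor $S\times I\to S'$. Composing with the horizontal inclusion $NI\to\delta Q^E(I)$ gives a natural equivalence $\delta Q^E(S)\times NI\to\delta Q^E(S')$.

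Apply these constructions to the Segal Γ-category encoding the products of $S$, whose $n$-th term is equivalent to $S^n$. This makes both the localisations $L\delta Q^E\to\widehat S^E$ and the functors
$$\widehat S^{cl}\xrightarrow{\ \sim\ }\widehat S^{all}\longleftarrow S$$
symmetric monoidal.

The class $W$ is stable under products with objects. For a localisation at such a class, lax symmetric monoidal functors out of the localisation are equivalent to lax symmetric monoidal functors that invert the class [Hi, §3.2; NS, Proposition A.5]. Applying this to the opposite categories proves the corollary. ∎

We can also construct the inverse image functors themselves from direct images.

**Corollary 5.** *Suppose we are given ∞-categories $H(X)$, contravariant functors $p^\dagger$ for smooth $p$, covariant functors $z_*$ for closed $z$, and coherent equivalences $p^\dagger z_*\simeq z'_*p'^\dagger$. Precisely, we are given a map to $\mathrm{Cat}_\infty$ from the diagonal of $Q^{cl}$ with its vertical direction reversed. Assume that:*

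- *each $z_*$ has a left adjoint $z^*$;*
- *the mates $z'^*p^\dagger\to p'^\dagger z^*$ are invertible;*
- *$s^*p^\dagger$ is an equivalence for each section $s$ of a smooth map $p$.*

*Then $z\mapsto z^*$ extends canonically to a functor $H:S^{op}\to\mathrm{Cat}_\infty$, with $p^*\simeq\tau(T_p)^{-1}p^\dagger$ for smooth $p$.*

*Proof.* We use Liu and Zheng's theorem on partial adjoints [LZ2]. It says that if, in such a diagram, the functors in one direction have left adjoints and all the corresponding mates are invertible, then these adjoints form a coherent diagram with that direction reversed.

This gives a $cl$-datum in $\mathrm{Cat}_\infty^{op}$. It is invertible by the third assumption. Now apply Theorem A. ∎

For perverse sheaves one takes $p^\dagger=p^*[\dim p]$. All the input functors $p^\dagger$ and $z_*$ are then t-exact, the Thom endomorphisms are shifts, and normalisation removes the shifts coherently. For mixed Hodge modules and Nori motives, ∞-categorical enhancements were constructed by Tubach [Tu] by a different method, using the ordinary t-structure.

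## 7. Sharpness

Let $S$ be the category of quasi-projective complex schemes.

**The twist is needed.** Take $H_1=H_2=D^b_c(-,\mathbb Q)$ and $R=\mathrm{id}$. Put $\theta^{cl}=\mathrm{id}$ and $\theta_p^{sm}=2^{\dim p}$, where $\dim p$ is the locally constant relative dimension.

Relative dimension is additive and stable under base change, so (C) holds. However $\tau(\mathbb A^1_X)=2$, so (T) fails. This pair is therefore neither a skeleton nor a core in the sense of [Te]. Theorem C applies to it and returns the identity morphism.

**The obstruction has higher homotopy.** Taking the total space sends a vector bundle to a pointed smooth object. Taking the normal bundle of the section goes in the other direction. Both functors preserve the relevant fibre sequences, and their composite is isomorphic to the identity on vector bundles. So Quillen's K-theory space of $X$ is a retract of the space $K(X)$ in Theorem B.

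**Invertibility is needed.** Let $D$ have the same objects as $S$. An arrow is a pair $(f,r)$, where $f:T\to X$ and $r:T\to\mathbb N$ is locally constant with
$$r(t)\ge\dim_{\kappa(t)}\big(\Omega_f\otimes\kappa(t)\big)\quad\text{for all }t\in T.$$
Define composition by $(g,r')(f,r)=(gf,\,r+r'\circ f)$. This is well defined by the right exact sequence of differentials.

The assignments $G^v(p)=(p,\dim p)$ and $G^h(z)=(z,0)$ form a $cl$-datum. Suppose it extended to an $all$-datum with horizontal part $F$. The derivation of (7) does not use invertibility. For $p:\mathbb A^1\to\operatorname{Spec}\mathbb C$ it gives
$$(p,1)=F(p)\circ(\mathrm{id},1).$$
This forces $F(p)=(p,0)$, which is not an arrow of $D$. So Theorem A fails without invertibility.
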